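\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\pu}{\pi_{\rm u}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{Recognizing hypergraphs with a quarter uniform Tur\'an density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Lin, Wang and Zhou found a verifiable sufficient condition for a $3$-graph $F$ to have uniform Tur\'an density $\pu(F)=1/4$, and Lin, Wang, Zhou and Zhou later relaxed it. We give a strictly more general condition, and we show that their lower-bound hypothesis is necessary within the class they consider.

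Our main result is that no verifiable condition is both necessary and sufficient: it is undecidable whether $\pu(F)=1/4$, even for a single $3$-graph $F$ containing $K_4^{(3)-}$. It follows that $1/4$ is a limit from above of uniform Tur\'an densities of single $3$-graphs.

\smallskip
\noindent{\bf Keywords:} Uniform Tur\'an density, Palettes, Undecidability
\end{abstract}

\section{Introduction}
We write $[n]=\{1,\dots,n\}$. A \emph{$3$-graph} $F$ is a finite vertex set with a family of triples, called edges, and its \emph{shadow} $\partial F$ consists of the pairs lying in an edge. The $3$-graph with four vertices and three edges is $K_4^{(3)-}$. Digraphs may have loops and $2$-cycles, a \emph{homomorphism} of digraphs is a map preserving arcs, and $T_k$ is the transitive tournament on $k$ vertices.

The Tur\'an density of $F$ is the largest limiting edge density of $F$-free $3$-graphs. It is known for few $3$-graphs, and the best constructions usually distribute their edges very unevenly.

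\subsection{Tur\'an problems in uniformly dense hypergraphs}
Erd\H{o}s and S\'os~\cite{ES} proposed to exclude such constructions. An $n$-vertex $3$-graph is \emph{$(d,\mu)$-dense} if each vertex set $S$ spans at least $d\binom{|S|}{3}-\mu n^3$ edges. The \emph{uniform Tur\'an density} $\pu(F)$ is the supremum of those $d$ for which arbitrarily large $F$-free $(d,\mu)$-dense $3$-graphs exist for every $\mu>0$. Glebov, Kr\'al' and Volec~\cite{GKV} and Reiher, R\"odl and Schacht~\cite{RRS} proved that $\pu(K_4^{(3)-})=1/4$. The equality $\pu(K_4^{(3)})=1/2$ was proved recently in~\cite{Bucic,KKLLSW}.

Conditions on $\pu$ are best expressed by palettes. A \emph{palette} $\cP$ is a finite set of colors with a set of \emph{admissible} ordered triples of colors. The entries of a triple are its \emph{left}, \emph{top} and \emph{right} colors. A $3$-graph $F$ is \emph{$\cP$-colorable under} a linear order $\prec$ of its vertices if $\partial F$ has a coloring $\chi$ such that $(\chi(xy),\chi(xz),\chi(yz))$ is admissible for every edge with $x\prec y\prec z$. It is \emph{$\cP$-colorable} if this holds under some order.

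Let $\cQ$ be the palette with colors $1,2$ and triples $(1,2,1),(2,1,2)$. For a digraph $D$, let $\cP_D$ be the palette whose colors are the vertices and arcs of $D$, with a triple $(a,b,ab)$ for every arc $ab$.

Li, Lin, Wang and Zhou~\cite{LLWZ} proved that $\pu(F)=1/4$ whenever $F$ has their property $(\spadesuit)$ but not their property $(\clubsuit)$. This covers $K_4^{(3)-}$ and the example of Chen and Sch\"ulke~\cite{CS}. Property $(\clubsuit)$ is $\cQ$-colorability, and $(\spadesuit)$ is $\cP_{T_3}$-colorability with an extra restriction on the positions of some edges. That restriction has since been removed.

\begin{theorem}[Lin, Wang, Zhou and Zhou~\cite{LWZZ}]\label{known}
If $F$ is $\cP_{T_3}$-colorable and not $\cQ$-colorable, then $\pu(F)=1/4$.
\end{theorem}

Lamaison~\cite{Lam} obtained further examples from a different palette. For the value $0$ there is a complete answer: $\pu(F)=0$ if and only if $F$ is colorable by the palette with the single triple $(1,2,3)$~\cite{RRS0}. One would like the same for $1/4$.

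\begin{problem}\label{prob}
Find a verifiable condition that is necessary and sufficient for $\pu(F)=1/4$.
\end{problem}

\subsection{Our results}
We first strengthen Theorem~\ref{known}. Let $D^+$ consist of a $2$-cycle and a third vertex receiving an arc from both of its vertices, and let $D^-$ be $D^+$ with all arcs reversed.

\begin{theorem}\label{positive}
Let $F$ be a $3$-graph.
\begin{itemize}
\item[\rm(1)] If $F$ is $\cP_D$-colorable for each $D\in\{D^+,D^-,T_4\}$, possibly under three different orders, then $\pu(F)\le1/4$. Equality holds if $F$ is not $\cQ$-colorable.
\item[\rm(2)] If $F$ is $\cP_{T_3}$-colorable, then $\pu(F)=1/4$ if and only if $F$ is not $\cQ$-colorable.
\end{itemize}
\end{theorem}

Each of $D^+,D^-,T_4$ contains $T_3$, so part (1) implies Theorem~\ref{known}. It applies to more $3$-graphs.

\begin{proposition}\label{strict}
Some $3$-graph is $\cP_D$-colorable for each $D\in\{D^+,D^-,T_4\}$, but is neither $\cP_{T_3}$-colorable nor $\cQ$-colorable.
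\end{proposition}

Our main result shows that such improvements can never be completed, because Problem~\ref{prob} has no solution. A \emph{tile set} is a finite set $\Theta$ with two relations $\mathsf H,\mathsf V\subseteq\Theta^2$. A \emph{periodic tiling} is a map $\tau:\Z_p^2\to\Theta$, for some $p\ge 1$, with $(\tau(s,k),\tau(s+1,k))\in\mathsf H$ and $(\tau(s,k),\tau(s,k+1))\in\mathsf V$ for all $s,k$. Gurevich and Koryakov~\cite{GK} proved that no algorithm decides whether a tile set has a periodic tiling.

\begin{theorem}\label{main}
From any tile set $\Theta$ one can compute a $3$-graph $F_\Theta\supseteq K_4^{(3)-}$ such that $\pu(F_\Theta)=1/4$ if $\Theta$ has no periodic tiling, and $\pu(F_\Theta)>1/4$ otherwise. In particular, it is undecidable whether a given $3$-graph has uniform Tur\'an density $1/4$.
\end{theorem}

Call a property of $3$-graphs \emph{verifiable} if some algorithm halts exactly on the $3$-graphs having it. This includes every property with finite checkable certificates.

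\begin{corollary}\label{cor}
\begin{itemize}
\item[\rm(1)] Every verifiable property that implies $\pu(F)=1/4$ fails for infinitely many $3$-graphs $F\supseteq K_4^{(3)-}$ with $\pu(F)=1/4$.
\item[\rm(2)] For every computable $\delta:\mathbb N\to\mathbb Q_{>0}$, some $3$-graph $F$ satisfies $1/4<\pu(F)<1/4+\delta(|V(F)|)$. In particular, $1/4$ is a limit from above of uniform Tur\'an densities of single $3$-graphs.
\end{itemize}
\end{corollary}

\begin{remark}
The closest result to Theorem~\ref{main} is due to Li and Liu~\cite{LL}. Extending work of Li, Liu and Liu, they proved that it is undecidable whether the ordinary Tur\'an density of a single $3$-graph equals a certain rational number arising from their construction. Our proof shares its basic mechanism with theirs: a sparse structure encodes a computation, one marked triple gives a small gain, and a path estimate shows that any defect costs more than this gain. Gaining density from a sparse structure goes back to Frankl and R\"odl~\cite{FR}.

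What is new here is the result for $\pu$ at the prescribed value $1/4$. For this the encoding must have baseline exactly $1/4$, and it must be enforced by ordered $3$-graphs whose own uniform Tur\'an density is at most $1/4$.
\end{remark}

\subsection{Organization}
Section~\ref{s2} collects tools on palettes, including a lemma that prescribes vertex orders. Theorem~\ref{positive} is proved in Section~\ref{s3}. In Section~\ref{s4} we encode a tile set by finitely many forbidden patterns. In Section~\ref{s5} we analyze the palettes avoiding them and prove Theorem~\ref{main}. Section~\ref{s6} contains the proofs of Proposition~\ref{strict} and Corollary~\ref{cor}.

\section{Palettes}\label{s2}
A \emph{weighting} is a probability distribution $f$ on the colors. Let $\lambda(\cP,f)$ be the sum of $f(a)f(b)f(c)$ over the admissible triples $(a,b,c)$, and let $\lambda(\cP)=\max_f\lambda(\cP,f)$. We use Lamaison's theorem in the weighted form stated in~\cite{KKLT}.

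\begin{theorem}[Lamaison~\cite{Lam}]\label{lam}
For every $3$-graph $F$, $\pu(F)$ is the supremum of $\lambda(\cP)$ over the palettes $\cP$ for which $F$ is not $\cP$-colorable.
\end{theorem}

Note that $\lambda(\cQ)=1/4$. The \emph{mirror} $\cP^{-1}$ is obtained by reversing all triples. It has the same value of $\lambda$, and $\cP^{-1}$-colorability under an order is $\cP$-colorability under the reverse order. The \emph{left digraph} of $\cP$ has the colors as vertices, with $a\to b$ whenever some triple $(a,b,c)$ is admissible.

The first lemma is the usual minimal support argument; compare~\cite{FR}.

\begin{lemma}\label{cover}
Every palette can be restricted to a subset of its colors, without changing $\lambda$, so that any two distinct colors lie in a common admissible triple.
\end{lemma}
\begin{proof}
Restrict to the support of an optimal weighting with smallest support. If two colors lie in no common triple, then $\lambda(\cP,f)$ is convex as weight moves from one to the other. So one of them can be given weight zero, a contradiction.
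\end{proof}

The next lemma combines the random construction of Ne\v set\v ril and R\"odl~\cite{NR} with the grid argument of Kr\'al', Ku\v cer\'ak, Lamaison and Tardos~\cite{KKLT}. It is important for us that one $3$-graph works for all palettes at once. We need the following consequence of the lexicographic Ramsey theorem.

\begin{theorem}[Fishburn and Graham~\cite{FG}]\label{fg}
For all $k,r$ there is $R$ with the following property. For every linear order on $[R]^r$ there are $k$-sets $J_1,\dots,J_r\subseteq[R]$ and $i\in[r]$ such that the $i$th coordinate is monotone along this order on $J_1\times\dots\times J_r$.
\end{theorem}

\begin{lemma}\label{order}
Let $G$ be a $3$-graph and $\cO$ a nonempty set of linear orders of $V(G)$ that is closed under reversal. One can compute a $3$-graph $F\supseteq G$ such that, for every palette $\cP$, $F$ is $\cP$-colorable if and only if $G$ is $\cP$-colorable under some order in $\cO$.
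\end{lemma}
\begin{proof}
Let $k=|V(G)|$ and $\cO=\{<_1,\dots,<_r\}$. Take $N$ large and put $n=N^r$. A \emph{box} is a product $J_1\times\dots\times J_r$ of $k$-subsets of $[N]$. Each box determines a copy of $G$ in $[N]^r$: the $j$th vertex under $<_i$ has the $j$th smallest element of $J_i$ as its $i$th coordinate. A copy is \emph{good} for an order of $[N]^r$ if that order induces a member of $\cO$ on it. By Theorem~\ref{fg} and averaging, for every order at least a fraction $c=\binom Rk^{-r}$ of the boxes give good copies.

Choose $m=\lceil n^{3/2}\rceil$ boxes independently and uniformly. By Chernoff's bound, the probability that some order has fewer than $cm/2$ good copies is at most $n!\,e^{-cm/8}=o(1)$. Two vertices of a copy differ in all coordinates, so two random copies share two vertices with probability $O(n^{-2})$. The expected number of such pairs of copies is $O(n)=o(m)$. Deleting one copy from each such pair, we obtain a family in which two copies share at most one vertex and every order has a good copy. Both properties can be checked, so such a family can be found by exhaustive search. Let $F$ be its union.

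If $F$ is $\cP$-colorable, a good copy shows that $G$ is $\cP$-colorable under an order in $\cO$. Conversely, suppose that $G$ is $\cP$-colorable under $<_i$. Order $[N]^r$ by the $i$th coordinate, breaking ties arbitrarily. This induces $<_i$ on every copy, and the copies can be colored separately because they share no pairs.
\end{proof}

\section{The proof of Theorem~\ref{positive}}\label{s3}
For a digraph $D$ with a weighting $f$, put $d(b)=\sum_{a\to b}f(a)$ and $S(D,f)=\sum_bf(b)d(b)^2$. Sums of squared degrees were used for $K_4^{(3)-}$ in~\cite{RRS}; for the passage from palettes to digraphs see~\cite{ACCYZ,LWZZ}.

\begin{lemma}\label{square}
If none of $D^+,D^-,T_4$ has a homomorphism to $D$, then $S(D,f)\le1/4$ for all $f$.
\end{lemma}
\begin{proof}
The digraph $D$ has no loops. Hence $S$ is convex as weight moves between two nonadjacent vertices, and we may assume that any two vertices are adjacent.

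\smallskip\noindent{\bf Case 1: $D$ has a $2\text{-cycle }ab$.}
Since $D^+$ and $D^-$ are absent, every other vertex $c$ satisfies $a\to c\to b$ or $b\to c\to a$. Two vertices of the same kind would give a $T_4$. So $D$ is a subdigraph of the digraph on $\Z_4$ with arcs $i\to i+1$ and $i\to i+2$, and it suffices to treat this digraph. Write $d(0),d(2)=\frac12\pm\alpha$ and $d(1),d(3)=\frac12\pm\beta$. Then $f(0)-f(2)=\beta-\alpha$ and $f(1)-f(3)=-\alpha-\beta$, and expanding gives
\[
S=\tfrac14-\alpha^2\big(f(1)+f(3)\big)-\beta^2\big(f(0)+f(2)\big)\le\tfrac14.
\]

\noindent{\bf Case 2: $D$ is a tournament.}
Let $t$ be the sum of $f(a)f(b)f(c)$ over the transitive triangles, and put
\[
s=\sum_{a\to b}f(a)^2f(b),\qquad s'=\sum_{a\to b}f(a)f(b)^2,\qquad q=\sum_af(a)^3.
\]
Then $S=2t+s$. An out-neighborhood contains no $T_3$, so it has at most three vertices. Counting transitive triangles by their source and using $xy+yz+zx\le x^2+y^2+z^2$, we get $t\le s'$. Thus $1\ge q+3(s+s')+6t\ge q+3s+9t$, and
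\[
S\le\tfrac29+\tfrac19(3s-2q).
\]
List the weights as $x_1\ge x_2\ge\cdots$ and let $R_i=\sum_{j>i}x_j$. Then $s\le\sum_ix_i^2R_i$. Moreover,
\[
3x_i^2R_i-2x_i^3\le\tfrac14\big((x_i+R_i)^3-R_i^3\big),
\]
as this reduces to $3x_i^2-3x_iR_i+R_i^2\ge0$. Summing over $i$ gives $3s-2q\le1/4$, so $S\le1/4$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{positive}]
(1) Suppose that $F$ is not $\cP$-colorable, and let $D_1,D_2$ be the left digraphs of $\cP$ and $\cP^{-1}$. A homomorphism from a digraph $D$ to $D_1$ or $D_2$ makes every $\cP_D$-colorable $3$-graph $\cP$-colorable. So Lemma~\ref{square} applies to both, and
\begin{equation}\label{cs}
\lambda(\cP,f)\le\sum_bf(b)d_1(b)d_2(b)\le\sqrt{S(D_1,f)S(D_2,f)}\le\tfrac14.
\end{equation}
The claim follows from Theorem~\ref{lam} and $\lambda(\cQ)=1/4$.

(2) It remains to rule out that $F$ is colorable by both $\cP_{T_3}$ and $\cQ$ while $\pu(F)=1/4$. In that case, take a sequence of weighted palettes $(\cP,f)$, none of which colors $F$, with $\lambda(\cP,f)\to1/4$. By~\eqref{cs}, $S(D_i,f)\to1/4$ for $i=1,2$. As $T_3$ has no homomorphism to $D_i$, no in-neighborhood in $D_i$ spans an arc.

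Let $I_i$ be an in-neighborhood in $D_i$ of maximum weight $\Delta$, and let $\Delta'\le1-\Delta$ be the largest value of $d_i$ on $I_i$. Then
\[
S(D_i,f)\le\Delta\Delta'^2+(1-\Delta)\Delta^2\le\Delta(1-\Delta),
\]
so $\Delta$ and $\Delta'$ tend to $1/2$. Hence there is an in-neighborhood $J_i$, disjoint from $I_i$, whose weight also tends to $1/2$.

Call $(a,b,c)$ \emph{crossing} if one of $a,b$ lies in $I_1$ and the other in $J_1$, and one of $c,b$ lies in $I_2$ and the other in $J_2$. The admissible triples that are not crossing have weight $o(1)$, and the crossing triples have weight $1/4+o(1)$. So the crossing triples that are not admissible have weight $o(1)$. After swapping the names $I_2,J_2$ if necessary, both $I_1\cap I_2$ and $J_1\cap J_2$ have weight at least $1/4-o(1)$.

Take a $\cQ$-coloring of $F$. Recolor the pairs of color $1$ from $I_1\cap I_2$ and those of color $2$ from $J_1\cap J_2$, independently and proportionally to $f$. Each edge receives a crossing triple, which is admissible with probability $1-o(1)$. So $F$ is eventually $\cP$-colorable, a contradiction.
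\end{proof}

\section{Encoding lemmas}\label{s4}
\subsection{Patterns}
In a palette $\cP$, arcs always refer to the left digraph. Let $U$ be the set of colors that occur as top colors. Call an admissible triple \emph{inner} if all its colors lie in $U$. We use five subsets of $U$:
\begin{itemize}
\item $X$ consists of the top colors of admissible triples whose right color is in $U$;
\item $Y$ consists of the colors in $U$ that occur as right colors;
\item $M_1,M_2,M_3$ consist of the left, top and right colors of inner triples, respectively.
\end{itemize}
Thus $M_2\subseteq X$ and $M_3\subseteq Y$. The colors in $M_1\cup M_2\cup M_3$ are \emph{marked}.

A \emph{pattern} is an acyclic digraph with a $3$-colorable underlying graph, each of whose vertices has one or more of the labels $X,Y,M_1,M_2,M_3$. It \emph{occurs} in $\cP$ if it has a homomorphism to the left digraph that sends each vertex into all the sets named by its labels.

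\begin{lemma}\label{pattern}
From a pattern $H$ one can compute a $3$-graph $G_H$ with a distinguished order such that $\pu(G_H)\le1/4$, and such that $G_H$ is $\cP$-colorable under this order if and only if $H$ occurs in $\cP$.
\end{lemma}
\begin{proof}
Order $V(H)$ so that all arcs increase, put a new vertex $o$ first, and take an edge $oab$ for each arc $ab$. To \emph{grow} an edge on a pair, we add a new vertex forming an edge with this pair. The new vertex can be placed so that the pair is the left, top or right pair of the edge, as desired. Treat each label of a vertex $a$ as follows.
\begin{itemize}
\item For $X$, grow an edge with top pair $oa$, and then an edge whose top pair is the right pair of that edge.
\item For $Y$, grow one edge with top pair $oa$ and one with right pair $oa$.
\item For $M_i$, grow an edge with $oa$ in the $i$th position, and then three edges having the three pairs of that edge as top pairs.
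\end{itemize}
Call the result $G_H$. The two new pairs of a grown edge are not used by earlier edges. So a map on the pairs $oa$ extends to a $\cP$-coloring under this order exactly when it is an occurrence of $H$.

Now forget the order. The edges $oab$ form a $\cP_{T_3}$-colorable $3$-graph: put $o$ first, followed by the three color classes of $H$, and give $oa$ the class of $a$. Growing an edge preserves colorability. Indeed, the color of the old pair appears in an admissible triple (or is still free), and we place the new vertex accordingly. So $\pu(G_H)\le1/4$ by Theorem~\ref{positive}.
\end{proof}

\subsection{Rules and models}
Suppose that $X\cap Y=\emptyset$, and call $X$ and $Y$ the \emph{sides}. Arcs from $X$ to $Y$ are \emph{forward} arcs, and arcs from $Y$ to $X$ are \emph{back} arcs. Two colors on different sides are \emph{tied} if a back arc joins them. They form a \emph{double edge}, and are \emph{neighbors}, if arcs of both kinds join them. A \emph{walk} is a sequence $(w_j)$, indexed by an interval of integers, in which consecutive entries are neighbors and $w_{j-1}\ne w_{j+1}$.

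Fix a tile set $\Theta$. A \emph{letter} is a tuple
\[
\sigma=(i,\varphi,t,e)\in[3]\times\{0,1,2,3\}\times\Theta\times\{0,1\},
\]
with \emph{index} $i$ and \emph{flag} $\varphi$. The \emph{side of $i$} is $X$ for $i=1,2$ and $Y$ for $i=3$. Assign distinct odd integers $\ell(\sigma)\ge5$ to the letters, and fix an even $L\ge\max_\sigma\ell(\sigma)+7$. A walk \emph{reads} $\sigma$ at $j$ if $w_j$ is on the side of the index of $\sigma$ and is tied to $w_{j+\ell(\sigma)}$. We consider five rules.
\begin{itemize}
\item[(R1)] In a walk $w_{-1},\dots,w_s$ with $1\le s\le L$, the entries $w_0$ and $w_s$ are not both marked.
\item[(R2)] If $w_{-L},\dots,w_L$ is a walk and $w_0\in M_i$ is on the side of $i$, then this walk or its reverse reads at $0$ a letter with index $i$ and flag $0$.
\item[(R3)] Let $w_{-1},\dots,w_s$ be a walk with $L\le s\le2L$ that reads at $0$ a letter with index $i$ and flag $\varphi$. Then $w_s\notin M_j$ for $j\neq i$. If $s=2L$, then the walk reads a letter of index $i$ at $L$, and when $\varphi\in\{0,1\}$ every such letter has flag $1$ or $2$.
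\end{itemize}
In the last two rules, $w$ and $w'$ are walks indexed by $[-L,2L]$ that read at $0$ the letters $(i,\varphi,t,e)$ and $(i,\varphi',t',e')$, respectively.
\begin{itemize}
\item[(R4)] If $\varphi=0$ and $\varphi'=2$, then $w_0$ is tied to $w'_{-3}$.
\item[(R5)] If $w_0$ is tied to $w'_{-3}$, then $w_L$ is tied to $w'_{L-3}$, $e=e'$ and $(t,t')\in\mathsf V$. Moreover, the tile $t''$ of any letter of index $i$ that $w$ reads at $L$ satisfies $(t,t'')\in\mathsf H$ if $e=0$, and $(t',t'')\in\mathsf H$ if $e=1$.
\end{itemize}

Given a periodic tiling $\tau:\Z_p^2\to\Theta$, where we may assume $p\ge2$, we build a palette called its \emph{model}. Let $n=p^2L$, and take three disjoint cycles $Z_1,Z_2,Z_3$, each with vertex set a copy of $\Z_n$. Put the even vertices of $Z_i$ on the side of $i$ and its odd vertices on the other side. Let $z_i$ be the vertex $0$ of $Z_i$.

For $j=s+pk$ with $0\le s,k<p$, let $\sigma_{ij}=(i,\varphi_j,\tau(s,k),e_j)$. Here $e_j=1$ exactly when $s=p-1$, and $\varphi_j$ is $0,1,2,3$ according as $j=0$, $0<j<p$, $j=p$, $j>p$. Add to $Z_i$ the \emph{chords}
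\[
\{jL,\ jL+\ell(\sigma_{ij})\}\qquad\text{and}\qquad\{jL,\ (j+p)L-3\}\qquad(0\le j<p^2).
\]
Let $\Gamma$ be the bipartite graph formed by the cycles and chords. Define arcs on $V(\Gamma)$ as follows. Distinct vertices on the same side are joined in both directions, and so are the ends of each cycle edge. A chord gets only the back arc. Every other pair gets only the forward arc.

The colors of the model are $V(\Gamma)$ and one more color $*$. Its admissible triples are
\[
(*,a,*)\ \ (a\in V(\Gamma)),\qquad(a,b,*)\ \ (a\to b),\qquad(*,x,y)\ \ (x\in X,\ y\in Y),\qquad(z_1,z_2,z_3).
\]
In this palette $U=V(\Gamma)$, the sets $X,Y$ are the two sides just chosen, and $M_i=\{z_i\}$. The left digraph on $U$ has exactly the arcs listed above. So the tied pairs are the edges of $\Gamma$, and the double edges are the cycle edges.

\begin{lemma}\label{model}
The model satisfies $\lambda>1/4$, and $\Gamma$ has no $4$-cycle. The model obeys \emph{(R1)--(R5)}, and the ties whose existence these rules assert are provided by chords.
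\end{lemma}
\begin{proof}
Give $*$ weight $1/2$ and every other color weight $x=1/(6n)$. Count the triples of the second and third kinds together. Each unordered pair in $U$ lies in two of them, except that each of the $3n$ cycle edges lies in three. So there are $(3n)^2$ of them, and the total weight is $\frac18+\frac12(3nx)^2+x^3=\frac14+x^3$.

In $Z_i$, the vertex $jL$ is adjacent in $\Gamma$ to $jL\pm1$, $jL+\ell(\sigma_{ij})$ and $(j+p)L-3$. These sets are disjoint for different $j$, as one sees modulo $L$. Every other even vertex $a$ is adjacent only to $a\pm1$. The only two vertices adjacent to $jL$ that differ by $2$ are $jL\pm1$. So two even vertices have at most one common adjacent vertex, and $\Gamma$ has no $4$-cycle.

Walks run along the cycles, and the ends of a chord of the second kind are at distance more than $L$ on the cycle. Hence a walk reads a letter $\sigma$ of index $i$ at $0$ exactly when it runs along $Z_i$ in the positive direction with $w_0=jL$ and $\sigma=\sigma_{ij}$ for some $j$. For two such walks with $w_0=jL$ and $w'_0=j'L$, the vertices $w_0$ and $w'_{-3}$ are tied exactly when $j'\equiv j+p\pmod{p^2}$, and then they form a chord. The rules now follow from the definition of $\sigma_{ij}$. In (R5) with $j=(p-1)+pk$, note that $j+p$ and $j+1$ carry the tiles $\tau(p-1,k+1)$ and $\tau(0,k+1)$.
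\end{proof}

\subsection{Forbidden patterns}
The rules mention $2$-cycles and missing arcs, and patterns can contain neither. We translate in two steps.

A \emph{scheme} is a $3$-colorable simple graph whose vertices have a side $X$ or $Y$, and possibly labels $M_i$. Edges inside a side are \emph{separating} edges. Each edge between the sides is either a \emph{double} edge or a directed \emph{arc}, and the arcs form a matching.

The \emph{patterns of a scheme} are obtained as follows. Choose an acyclic orientation of the scheme that respects its arcs. For each double edge $ab$, choose one end $a$ as its \emph{pivot}. Add a new vertex $a'$ on the side of $a$ and new vertices $c,c'$ on the other side, together with
\begin{itemize}
\item the four back arcs between $\{a,a'\}$ and $\{c,c'\}$, and the arc $c\to c'$;
\item an arc between $a'$ and $b$, which is forward if $ab$ was oriented as a back arc, and back otherwise.
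\end{itemize}
The result is a pattern. Indeed, $c$ and $c'$ lie on no directed cycle, and $a'$ has degree one once they are removed. A $3$-coloring extends by giving $a'$ the color of $a$ and giving $c,c'$ the other two colors.

Next we construct schemes from the rules. The possible violations of (R1)--(R5) are described by finitely many \emph{configurations}. A configuration consists of one or two walks of length at least two with prescribed sides, some labels $M_i$, and some pairs of entries that are required to be tied or not tied. Such pairs involve only interior entries of walks of length at least three.

To build the scheme of a configuration, take a new labeled vertex for each entry of each walk. Join consecutive entries by double edges, and entries two apart by separating edges. For each required pair, make a fresh \emph{duplicate} of each of its two entries. To duplicate $w_j$, choose $h$ with $j\in\{h+1,h+2\}$ and with $h,h+3$ in the range of the walk. Add new vertices $d_{h+1},d_{h+2}$, and join $w_h,d_{h+1},d_{h+2},w_{h+3}$ as a walk, by three double edges and two separating edges. The duplicate is $d_j$. Join the two duplicates by a back arc if the pair must be tied, and by a forward arc otherwise.

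This graph is $3$-colorable. Give $w_j$ the color $j$ modulo $3$. Then $d_{h+1},d_{h+2}$ may take the two colors different from $h$ in either order, so the two ends of each arc can be given different colors.

Let $\cH_\Theta$ be the finite family consisting of
\begin{itemize}
\item[(P1)] a vertex labeled $X$ and $Y$, and a vertex labeled $M_1$ and $Y$;
\item[(P2)] for each $i\in[3]$, an arc with both ends labeled $M_i$;
\item[(P3)] the patterns of the two schemes formed by a $5$-cycle $a_1\dots a_5$ of separating edges on one side and vertices $b_1,\dots,b_5$ on the other side, with double edges $b_ja_j$ and $b_ja_{j+1}$ for $j\in\Z_5$;
\item[(P4)] the patterns of the schemes of all configurations.
\end{itemize}
It can be computed from $\Theta$. Call $W\subseteq U$ \emph{clean} if distinct colors of $W$ on the same side are joined by arcs in both directions, and colors of $W$ on different sides are joined by at least one arc.

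\begin{lemma}\label{encode}
\begin{itemize}
\item[\rm(1)] No member of $\cH_\Theta$ occurs in the model of a periodic tiling.
\item[\rm(2)] If no member of $\cH_\Theta$ occurs in $\cP$, then the walks inside any clean set obey \emph{(R1)--(R5)}.
\end{itemize}
\end{lemma}
\begin{proof}
(1) This is clear for (P1) and (P2). Suppose that a pattern of a scheme occurs. The model has no loops on $U$, so the ends of each separating edge have distinct images, and so do each $c$ and $c'$. As $\Gamma$ has no $4$-cycle, each pivot $a$ has the same image as $a'$. Hence double edges are mapped to double edges.

For (P3), consecutive $a_j$ would then differ by $\pm2$ on a cycle of length $n>10$, which is impossible after five steps. For (P4), we obtain walks along the cycles. Two walks of length three with the same ends coincide, so each duplicate has the same image as its original. Thus the configuration appears with forward arcs on all pairs required not to be tied. Chords have no forward arcs, so this contradicts Lemma~\ref{model}.

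(2) Suppose that a configuration appears in a clean set. Map its scheme to it, sending duplicates to their originals. A pair that is not tied has a forward arc, and each separating edge is mapped to a pair with both arcs. So any acyclic orientation respecting the arcs is mapped homomorphically, and one exists because the arcs form a matching.

Each double edge has an end whose image is an interior entry of a walk. Take this end as the pivot $a$. Map $a'$ to the image of $a$, and map $c,c'$ to the two entries next to it in the walk. This gives an occurrence of a pattern in (P4).
\end{proof}

\section{Structural results}\label{s5}
In the three lemmas below, $\cP$ is a palette in which no member of $\cH_\Theta$ occurs and any two distinct colors lie in a common admissible triple. By (P1), the sides are disjoint and $M_1\cap Y=\emptyset$.

\begin{lemma}\label{shape}
\begin{itemize}
\item[\rm(1)] There is at most one inner triple. Its colors are distinct and have no loops.
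\item[\rm(2)] Every color has at most two neighbors, and no color with a neighbor has a loop.
\end{itemize}
\end{lemma}
\begin{proof}
We first show that distinct colors $a,b$, both in $Y$ or both in $U\setminus Y$, are joined by an arc. Take an admissible triple containing both. If they are its left and top colors, we are done. Otherwise one of them, say $b$, is its right color, so $a,b\in Y$. Then $a\in X$ if $a$ is the top color, and $a\in M_1$ if $a$ is the left color. Both contradict (P1).

(1) We have $M_1,M_2\subseteq U\setminus Y$ and $M_3\subseteq Y$. By (P2), each $M_i$ therefore has at most one color, and that color has no loop. The left color of the inner triple has an arc to its top color, so these two are distinct. Neither lies in $Y$, so both differ from the right color.

(2) Otherwise the neighbors of some color $b$ span a loop, a transitive triangle or a cyclic triangle. In each case some acyclic orientation of the $5$-cycle has a homomorphism to them. For the transitive triangle, pull back its orientation along a proper $3$-coloring. For the cyclic triangle, orient four edges one way around the cycle and one edge the other way.

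In (P3), map the $a_j$ by this homomorphism and map all $b_j$ to $b$. Orient the double edges away from the $b_j$, and use the $b_j$ as pivots. Map each copy of a pivot to $b$, and each $c\to c'$ to an arc among the neighbors of $b$. This is a forbidden occurrence.
\end{proof}

So the double edges form disjoint paths and cycles. When there is an inner triple we denote it by $(z_1,z_2,z_3)$. If $z_i$ has a neighbor, then it lies on the side of $i$.

\begin{lemma}\label{ray}
Suppose that $\Theta$ has no periodic tiling, and let $W$ be clean. Then there are pairwise disjoint paths of double edges in $W$, one starting at each $z_i\in W$ and possibly of length zero, such that the last color of each path has at most one neighbor in $W$.
\end{lemma}
\begin{proof}
It suffices to find, for each $z_i\in W$, such a path containing no other marked color. Indeed, each of these paths runs to an end of a path component of the double edges in $W$. If two of them met, one would contain the first color of the other.

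Suppose that there is no such path for $z_i$. Following double edges in $W$ from $z_i$, we then reach a marked color in both directions. This gives a walk $w_{-s'},\dots,w_s$ in $W$ with $w_0=z_i$ and marked ends. By Lemma~\ref{encode}(2) we may use the rules. Rule (R1) gives $s,s'>L$. By (R2), after reversing the walk if necessary, it reads at $0$ a letter with index $i$ and flag $0$.

By (R3) and induction, the walk reads a letter of index $i$ at $jL$ whenever $j\ge0$ and $(j+1)L\le s$. For the largest such $j$ we have $L\le s-jL<2L$, so (R3) gives $w_s=z_i$. Hence the walk lies on a cycle, and we extend it to all of $\Z$ with period $s$.

By (R3), we can choose letters $\sigma_j=(i,\varphi_j,t_j,e_j)$, for $j\in\Z_s$, such that $\sigma_j$ is read at $jL$ and $\varphi_0=0$. A flag $0$ or $1$ is followed by $1$ or $2$, and the flag $0$ recurs. So $\varphi_q=2$ for some $q$. By (R4) and (R5), $w_{jL}$ is tied to $w_{(j+q)L-3}$ for all $j$.

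Define $\psi:\Z_s\to\Z_s$ by $\psi(j)=j+1-e_jq$. Rule (R5) gives
\[
e_{j+q}=e_j,\qquad(t_j,t_{j+q})\in\mathsf V,\qquad(t_j,t_{\psi(j)})\in\mathsf H,
\]
where for the last relation with $e_j=1$ we apply it at $j-q$. In particular, $\psi(j+q)=\psi(j)+q$. If $j_0$ is a periodic point of $\psi$, then $(a,b)\mapsto t_{\psi^a(j_0)+bq}$ is a periodic tiling, a contradiction.
\end{proof}

\begin{lemma}\label{bound}
If $\Theta$ has no periodic tiling, then $\lambda(\cP)\le1/4$.
\end{lemma}
\begin{proof}
Fix a weighting $f$, and put $u=f(U)$ and $v=1-u$. Let $g=f(z_1)f(z_2)f(z_3)$ if there is an inner triple, and $g=0$ otherwise. By Lemma~\ref{shape}(1), $g\le u^3/27$.

\smallskip\noindent{\bf Step 1: isolate the loss.}
Let $\mu$ be the sum of $f(a)f(b)$ over the arcs $a\to b$ inside $U$, including loops, and put $\Phi=u^2-\mu-f(X)f(Y)$. Every top color is in $U$. Sorting the triples by whether their left and right colors are in $U$, we get
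\begin{equation}\label{loss}
\lambda(\cP,f)\le uv^2+v\mu+vf(X)f(Y)+g=uv-v\Phi+g.
\end{equation}

Call a pair in $U$ \emph{defective} if it is not a clean set. Let $\theta$ be the maximum of $\min\{f(a),f(b)\}$ over the defective pairs, with $\theta=0$ if there are none. Then $W=\{a\in U:f(a)>\theta\}$ is clean, and $f(W)\le u-\theta$.

In $\Phi$, the coefficient of $f(a)^2$ is $1$ if $a$ has no loop and $0$ otherwise. For $a\neq b$, the coefficient of $f(a)f(b)$ is $-1$ for a double edge, at least $1$ for a defective pair, and nonnegative otherwise. Let $\deg a$ be the number of neighbors of $a$. Lemma~\ref{shape}(2) gives
\begin{equation}\label{energy}
\Phi\ge\theta^2+\tfrac12\cE,\qquad\text{where}\quad
\cE=\sum_{ab\text{ double}}\big(f(a)-f(b)\big)^2+\sum_{a\in U\text{ without loop}}(2-\deg a)f(a)^2,
\end{equation}
and all terms of $\cE$ are nonnegative.

\smallskip\noindent{\bf Step 2: show that $g\le\frac23u\Phi$.}
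We may assume that $g>0$. If $\theta>u/3$, then $g\le u^3/27\le u\theta^2/3\le u\Phi/3$. So let $\theta\le u/3$.

Suppose that $z_i\in W$, and let $x_0,\dots,x_k$ be the weights along its path from Lemma~\ref{ray}. The last color of the path either has a neighbor outside $W$, or has no loop and degree at most one. Let $x_{k+1}$ be the weight of that neighbor in the first case and $0$ in the second. In both cases $x_{k+1}\le\theta$. Put $m_i=\sum_{j=0}^kx_j$ and $\cE_i=\sum_{j=0}^k(x_j-x_{j+1})^2$. By the mean value theorem and the Cauchy--Schwarz inequality,
\[
f(z_i)^{3/2}-\theta^{3/2}\le\sum_{j=0}^k\big(x_j^{3/2}-x_{j+1}^{3/2}\big)\le\frac32\sum_{j=0}^k\sqrt{x_j}\,|x_j-x_{j+1}|\le\frac32\sqrt{m_i\cE_i}.
\]
If $z_i\notin W$, the resulting bound holds with $m_i=\cE_i=0$.

The paths are disjoint and lie in $W$, so $\sum m_i\le u-\theta$ and $\sum\cE_i\le\cE$. By the AM--GM and Cauchy--Schwarz inequalities,
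\[
\sqrt g\le\frac13\sum_{i=1}^3f(z_i)^{3/2}\le\theta^{3/2}+\frac12\sqrt{(u-\theta)\cE}.
\]
One more application of Cauchy--Schwarz, with~\eqref{energy}, gives
\[
g\le\Big(\theta+\frac{u-\theta}2\Big)\Big(\theta^2+\frac\cE2\Big)\le\frac{u+\theta}2\,\Phi\le\frac23u\Phi.
\]

\noindent{\bf Step 3: conclude.}
If $u\le3/5$, then $\frac23u\le v$, so~\eqref{loss} gives $\lambda(\cP,f)\le uv\le1/4$. If $u\ge3/5$, then $\lambda(\cP,f)\le u(1-u)+u^3/27$. This function is decreasing on $[3/5,1]$ and equals $0.248$ at $3/5$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
Let $G$ be the disjoint union of two copies of $G_H$ for each $H\in\cH_\Theta$. Let $\cO$ consist of the orders of $V(G)$ that induce the distinguished order on one of these copies and the reverse of the distinguished order on another. This set is closed under reversal. Let $F_\Theta$ be given by Lemma~\ref{order}. The patterns in (P3) contain triangles, so $F_\Theta\supseteq K_4^{(3)-}$ and $\pu(F_\Theta)\ge1/4$.

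Suppose that $\Theta$ has a periodic tiling, and let $\cP$ be its model. By Lemmas~\ref{pattern} and~\ref{encode}(1), $G$ is not $\cP$-colorable under any order in $\cO$. So $F_\Theta$ is not $\cP$-colorable, and $\pu(F_\Theta)\ge\lambda(\cP)>1/4$ by Lemma~\ref{model}.

Suppose that $\Theta$ has no periodic tiling, and let $\cP$ be any palette with $\lambda(\cP)>1/4$. By Lemmas~\ref{cover} and~\ref{bound}, some $H\in\cH_\Theta$ occurs in a restriction of $\cP$, and hence in $\cP$. Likewise some $H'\in\cH_\Theta$ occurs in $\cP^{-1}$. Color the first copy of $G_H$ under its distinguished order, and the second copy of $G_{H'}$ under the reverse of its distinguished order. Every other copy has uniform Tur\'an density at most $1/4<\lambda(\cP)$, so it is $\cP$-colorable under some order by Theorem~\ref{lam}. Concatenating all these orders gives a member of $\cO$ under which $G$ is $\cP$-colorable. Thus $F_\Theta$ is $\cP$-colorable, and Theorem~\ref{lam} gives $\pu(F_\Theta)\le1/4$.
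\end{proof}

\section{Applications}\label{s6}
\begin{proof}[\bf Proof of Proposition~\ref{strict}]
Let $C$ be the oriented $5$-cycle formed by the paths $c_0\to c_1\to c_2\to c_3$ and $c_0\to c_4\to c_3$. It has a homomorphism to $D^+$: send $c_0,c_2$ to one vertex of the $2$-cycle, $c_1,c_4$ to the other, and $c_3$ to the third vertex. By symmetry it has one to $D^-$, and it clearly has one to $T_4$. It has none to $T_3$, since it contains a directed path with three arcs.

Let $G$ have an edge $oab$ for each arc $ab$ of $C$. Order it with $o$ first and all arcs increasing, and apply Lemma~\ref{order} to this order and its reverse. The resulting $F$ is $\cP$-colorable exactly when $C$ has a homomorphism to the left digraph of $\cP$ or of $\cP^{-1}$. The left digraph of $\cP_D^{-1}$ has no directed walk with two arcs. So $F$ is $\cP_D$-colorable exactly when $C$ has a homomorphism to $D$. Finally, $F$ contains the wheel $G$ with an odd rim, which is not $\cQ$-colorable by~\cite[Lemma~6.1]{LLWZ}.
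\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor}]
(1) Suppose that a verifiable property implies $\pu(F)=1/4$ and misses only finitely many of the $3$-graphs in question. Add these to the property. Given $\Theta$, run its algorithm on $F_\Theta$ and search for a periodic tiling in parallel. By Theorem~\ref{main}, exactly one of the two computations stops. This decides the existence of a periodic tiling, contrary to~\cite{GK}.

(2) Suppose that there is no such $F$. Given a $3$-graph $F$, put $\delta=\delta(|V(F)|)$ and $m=\lceil6/\delta\rceil$. If $\pu(F)>1/4$, then $\pu(F)\ge1/4+\delta$. So some weighted palette with $\lambda(\cP,f)>1/4+\delta/2$ does not color $F$. Sample colors $c_1,\dots,c_m$ independently according to $f$, and call $(i,j,k)\in[m]^3$ admissible if $(c_i,c_j,c_k)$ is. This palette on $[m]$ does not color $F$, and its expected proportion of admissible triples is at least $\lambda(\cP,f)-3/m>1/4$.

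Together with Theorem~\ref{lam}, this shows that $\pu(F)>1/4$ if and only if some palette on $[m]$ with more than $m^3/4$ triples fails to color $F$. This can be decided, contrary to Theorem~\ref{main}. Constant functions $\delta$ give the last assertion.
\end{proof}

\end{document}
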